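\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\calS}{\mathcal S}
\newcommand{\calC}{\mathcal C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}

\title[Local boundary conditions via the Dirichlet problem]{Self-adjoint local boundary conditions for Dirac operators via the Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 81Q10; Secondary 35G15, 53C27.}
\keywords{Dirac operator, local boundary condition, self-adjointness, Dirichlet problem}

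\begin{document}

\begin{abstract}
We give a short proof of the characterization, due to Gro\ss e, Uribe and Van Den Bosch, of the self-adjoint local smooth boundary conditions for a Dirac operator $D$ on a compact manifold. The components of a spinor that are required to vanish on the boundary solve a Dirichlet problem for $D^2$. They therefore lie in $H^1_0$, even when the boundary condition is not elliptic, and the remaining components carry no flux. The argument uses neither traces on the maximal domain nor mollifiers. The only regularity theorem it needs is the classical one for the scalar Dirichlet Laplacian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a simple proof that the self-adjointness of a Dirac operator with a local smooth boundary condition can be read off fiber by fiber. Such a condition confines the boundary values of spinors to a subbundle $\Lambda$. By \cite[Thm.~1.2]{GUV}, the resulting closed operator $D_\Lambda$ is self-adjoint precisely when $\Lambda$ has half rank and its elements carry no normal current.

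Ellipticity of the boundary condition is not assumed, and this is the source of the difficulty. A spinor in the domain of the adjoint need not lie in $H^1$. One must nevertheless show that it is a limit, in the graph norm, of smooth spinors satisfying the boundary condition.

\subsection{Overview of previous results.}
Elliptic boundary conditions are covered by the theory of B\"ar and Ballmann \cite{BB12}. The basic non-elliptic example is the zigzag condition, studied by Schmidt \cite{Schmidt} in the plane and by Holzmann \cite{Holzmann} in three dimensions. There, half of the components lie in $H^1_0$ and the others are free, so that self-adjointness follows from the block form of the operator.

For general $\Lambda$, Gro\ss e, Uribe and Van Den Bosch work with the trace space of the maximal domain from \cite{BB12}. This is a sum of $H^{1/2}$- and $H^{-1/2}$-spaces defined through a Dirac operator on the boundary. Their key step is the formula $(D_\Lambda)^*=D_{\Lambda^*}$, where $\Lambda^*$ is the adjoint subbundle \cite[Lem.~2.3]{GUV}. In the arXiv version of December 2024 they identify the smooth elements of $\dom (D_\Lambda)^*$ and conclude by density. The density theorem quoted there concerns the maximal domain. Density in the subspace $\dom(D_\Lambda)^*$ is equivalent to the formula itself, and so needs a further argument.

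The formula appears earlier in work of Bohle and Pinkall \cite[Sec.~3.2]{BP}, who deduce it from a splitting of the trace space along a subbundle and its orthogonal complement. Such a splitting is not available in general: when both subbundles are elliptic, the two summands contain only $H^{1/2}$-sections.

The simplest complete argument we know in the literature is the proof by Lax and Phillips \cite[Sec.~1]{LP} that weak solutions of first-order boundary problems are strong; see also Rauch \cite{Rauch}. One localizes, flattens the boundary and changes frame to make $\Lambda$ constant. One then mollifies tangentially, controls the commutators by Friedrichs' lemma, and recovers the normal derivative from the equation. That method applies to far more general systems. For Dirac operators these steps can be replaced by a global integration by parts, because $D^2$ has scalar principal symbol.

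\subsection{Setting and notation.}
Our conventions are those of \cite{GUV}. Let $(M,g)$ be a compact Riemannian manifold of dimension $d$, with smooth boundary and outward unit normal $\nu$. We identify vectors and covectors by means of $g$. Let $\calS\to M$ be a \emph{Clifford bundle} of rank $N$. This is a Hermitian vector bundle with a metric connection $\nabla$ and a parallel Clifford multiplication $v\mapsto c_v$ satisfying
\[
c_v^*=c_v,\qquad c_vc_w+c_wc_v=2g(v,w)\Id .
\]
We write $\calC(\calS)$ for the spinors that are smooth up to the boundary. The fiber product $\inner{\cdot}{\cdot}$ and the $L^2$-product $(\cdot,\cdot)$ are antilinear in the second entry.

In a local orthonormal frame the Dirac operator is $D=-\ii\sum_j c_{e_j}\nabla_{e_j}$. It satisfies $D(f\psi)=fD\psi-\ii c_{\dd f}\psi$ for smooth functions $f$, as well as Green's formula
\begin{equation}\label{eq:Green}
(D\psi,\phi)-(\psi,D\phi)=-\ii\int_{\partial M}\inner{c_\nu\psi}{\phi},
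\qquad \psi,\phi\in\calC(\calS).
\end{equation}
The graph norm $\norm{\cdot}_D$ comes from the product $(\psi,\phi)_D=(\psi,\phi)+(D\psi,D\phi)$.

\begin{definition}
For a smooth subbundle $\Lambda\subset\calS|_{\partial M}$, called a \emph{local smooth boundary condition}, set
\[
\calC_\Lambda=\{\psi\in\calC(\calS)\mid \psi(s)\in\Lambda_s\text{ for all }s\in\partial M\}.
\]
The operator $D_\Lambda$ is the closure of $D|_{\calC_\Lambda}$ in $L^2(\calS)$. The \emph{adjoint boundary condition} is
\[
\Lambda^*=(c_\nu\Lambda)^\perp=c_\nu(\Lambda^\perp).
\]
\end{definition}

Since $c_\nu$ is a unitary involution, $\Lambda^*$ is a smooth subbundle of rank $N-\rank\Lambda$, and $\Lambda^{**}=\Lambda$. The zero subbundle gives the space $\calC_0$ of smooth spinors vanishing on $\partial M$.

\subsection{Main Results}
Write $E_\pm\subset\calS|_{\partial M}$ for the eigenbundles of $c_\nu$ with eigenvalues $\pm1$. By a unitary map we mean a surjective isometry. We prove the following result of \cite{GUV}.

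\begin{theorem}\label{thm:main}
Suppose that $N=2n$. For every local smooth boundary condition $\Lambda$, these three statements are equivalent:
\begin{enumerate}[(i)]
\item $D_\Lambda$ is self-adjoint.
\item $D_\Lambda$ is symmetric and $\Lambda$ has rank $n$.
\item $\Lambda=\{v+Fv\mid v\in E_+\}$ for a smooth, fiberwise unitary bundle map $F\colon E_+\to E_-$.
\end{enumerate}
\end{theorem}

All the analysis is contained in the next statement. Besides the adjoint formula, it shows that every local smooth boundary condition has a domain of the same form as in the zigzag case.

\begin{theorem}\label{thm:adjoint}
Let $\Lambda$ be a local smooth boundary condition of any rank. Let $P$ be a smooth endomorphism of $\calS$ that equals the orthogonal projection onto $\Lambda$ over $\partial M$. Then $(D_\Lambda)^*=D_{\Lambda^*}$, and $\dom D_\Lambda$ is the space
\begin{equation}\label{eq:W}
W_\Lambda=\{u\in L^2(\calS)\mid Du\in L^2(\calS),\ (\Id-P)u\in H^1_0(\calS)\}.
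\end{equation}
\end{theorem}

The idea is as follows. If $u$ and $Du$ lie in $L^2$, then $D^2(\Id-P)u$ lies in $H^{-1}$, because $[D^2,P]$ has order one. The boundary condition gives $(\Id-P)u$ zero Dirichlet data in a weak sense, and this forces $(\Id-P)u\in H^1_0$. Only $Pu$ can then contribute to Green's formula, and a cut-off shows that it does not.

Two of the ingredients are borrowed. In the $\bar\partial$-Neumann problem it is a known device to control the normal part of a form in $H^1_0$ through the Dirichlet Laplacian, see \cite[Ch.~2]{Straube}. In that theory the density of smooth forms is proved separately with mollifiers, whereas here density is deduced from the $H^1_0$-property. To obtain this property without any approximation, we use the method of transposition of Lions and Magenes \cite[Ch.~2]{LM}.

Section~\ref{sec:prelim} recalls the standard facts we need, and Section~\ref{sec:adjoint} proves Theorem~\ref{thm:adjoint}. In Section~\ref{sec:sa} we deduce Theorem~\ref{thm:main}. The linear algebra there is classical; see Arnold \cite{Arnold} and \cite[Sec.~3.1]{GUV}.

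\section{Preliminaries on the Dirichlet problem}\label{sec:prelim}

As usual, $H^1_0(\calS)$ is the $H^1$-closure of the smooth spinors with compact support in the interior of $M$. Its smooth elements are exactly those of $\calC_0$. Let
\[
\dom D_{\max}=\{u\in L^2(\calS)\mid Du\in L^2(\calS)\},
\]
where $Du$ is taken in the sense of distributions in the interior. Each $D_\Lambda$ and each $(D_\Lambda)^*$ is a restriction of $D_{\max}$. Directly from the definitions,
\begin{equation}\label{eq:parts}
(Du,v)=(u,Dv)\qquad\text{for } u\in\dom D_{\max},\ v\in H^1_0(\calS).
\end{equation}

The Weitzenb\"ock formula \cite[Thm.~II.8.2]{LaMi} states that $D^2=\nabla^*\nabla+\mathcal R$ for a smooth endomorphism $\mathcal R$. It has two consequences.
\begin{enumerate}[(a)]
\item In a local frame of $\calS$, the operator $D^2$ acts on each component as the scalar Laplacian $-\Delta_g$, up to terms of order at most one. In particular, $[K,D^2]$ has order at most one for every smooth endomorphism $K$.
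\item On $H^1_0(\calS)$ we have $\norm{D\phi}_{L^2}^2=\norm{\nabla\phi}_{L^2}^2+(\mathcal R\phi,\phi)$. Hence $\norm{\cdot}_D$ is equivalent to the $H^1$-norm there, and $H^1_0(\calS)$ is a Hilbert space for $(\cdot,\cdot)_D$.
\end{enumerate}

We also use the textbook regularity theorem for scalar functions \cite[Ch.~5, Thm.~1.3]{Taylor}: for every integer $k\ge1$,
\begin{equation}\label{eq:scalar}
h\in H^1_0(M)\ \text{ and }\ \Delta_g h\in H^{k-1}(M)\quad\Longrightarrow\quad h\in H^{k+1}(M).
\end{equation}
It involves neither $D$ nor $\Lambda$, and it enters only through the following standard consequence.

\begin{lemma}\label{lem:Dirichlet}
The map $D^2+1\colon\calC_0\to\calC(\calS)$ is onto.
\end{lemma}

\begin{proof}
Let $f\in\calC(\calS)$. By (b) and the Riesz representation theorem, there is $\phi\in H^1_0(\calS)$ with $(D^2+1)\phi=f$ as distributions. Suppose that $\phi\in H^k$ for some $k\geq1$, and let $\zeta$ be a smooth function supported in a trivializing neighborhood. By (a), each component $h$ of $\zeta\phi$ satisfies the hypotheses of \eqref{eq:scalar}. Thus $\phi\in H^{k+1}$. By induction and Sobolev embedding, $\phi$ is smooth up to the boundary, so $\phi\in\calC_0$.
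\end{proof}

\section{The adjoint boundary condition}\label{sec:adjoint}

Fix $\Lambda$ and $P$ as in Theorem~\ref{thm:adjoint}, and choose an endomorphism $P'$ in the same way for $\Lambda^*$. Define $W_\Lambda$ and $W_{\Lambda^*}$ by \eqref{eq:W}, using $P$ and $P'$ respectively. We first treat the components on which the boundary condition is imposed.

\begin{lemma}\label{lem:H10}
Let $K$ be a smooth endomorphism of $\calS$ that vanishes on $\Lambda$. Then
\[
Ku\in H^1_0(\calS)\qquad\text{for all } u\in\dom(D_{\Lambda^*})^* .
\]
In particular, $\chi u\in H^1_0(\calS)$ whenever $u\in\dom D_{\max}$ and $\chi$ is a smooth function vanishing on $\partial M$.
\end{lemma}

\begin{proof}
Let $\phi\in\calC_0$. Over $\partial M$, both $\phi$ and its tangential derivatives vanish, and $K^*$ takes values in $\Lambda^\perp$. Therefore
\[
D(K^*\phi)=-\ii c_\nu K^*\nabla_\nu\phi\in c_\nu(\Lambda^\perp)=\Lambda^*\qquad\text{on }\partial M.
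\]
So $DK^*\phi\in\calC_{\Lambda^*}$, and the definition of the adjoint gives $(u,D^2K^*\phi)=(Du,DK^*\phi)$. It follows that
\[
\bigl(Ku,(D^2+1)\phi\bigr)=(Du,DK^*\phi)+\bigl(u,[K^*,D^2]\phi+K^*\phi\bigr).
\]
By (a), the right-hand side contains at most one derivative of $\phi$. By (b), it is therefore bounded by a constant times $\norm{\phi}_D$. The Riesz representation theorem provides $v\in H^1_0(\calS)$ such that
\[
\bigl(Ku,(D^2+1)\phi\bigr)=(v,\phi)_D=\bigl(v,(D^2+1)\phi\bigr)\qquad\text{for all }\phi\in\calC_0,
\]
where the second equality is \eqref{eq:parts}. By Lemma~\ref{lem:Dirichlet}, $Ku-v$ is orthogonal to every smooth spinor. Hence $Ku=v$.

For the last assertion, take $\Lambda=\calS|_{\partial M}$ and $K=\chi\Id$. Then $\Lambda^*$ is the zero subbundle, and $\dom D_{\max}\subset\dom(D_{\Lambda^*})^*$ by \eqref{eq:parts}.
\end{proof}

Next we show that the remaining components produce no boundary term.

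\begin{lemma}\label{lem:flux}
If $u\in W_\Lambda$ and $u'\in W_{\Lambda^*}$, then $(Du,u')=(u,Du')$.
\end{lemma}

\begin{proof}
The spinors $w=Pu$ and $w'=P'u'$ differ from $u$ and $u'$ by elements of $H^1_0(\calS)$. So they lie in $\dom D_{\max}$, and by \eqref{eq:parts} it suffices to prove $(Dw,w')=(w,Dw')$.

Choose a smooth function $\rho$ that is positive in the interior of $M$ and satisfies $\rho=0$ and $\dd\rho=-\nu$ on $\partial M$. The smooth endomorphism $P'^*c_{\dd\rho}P$ vanishes over $\partial M$, since $c_\nu\Lambda\perp\Lambda^*$. Its norm is thus at most $C\rho$ for some constant $C$, which gives
\begin{equation}\label{eq:current}
|\inner{c_{\dd\rho}w}{w'}|\le C\rho\,|u|\,|u'| .
\end{equation}

For $\eps>0$ put $\chi_\eps=\rho/(\rho+\eps)$. By Lemma~\ref{lem:H10}, $\chi_\eps w'\in H^1_0(\calS)$. Applying \eqref{eq:parts} to $w$ and $\chi_\eps w'$, and then \eqref{eq:current}, we obtain
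\[
\bigl|(Dw,\chi_\eps w')-(w,\chi_\eps Dw')\bigr|
=\bigl|(c_{\dd\chi_\eps}w,w')\bigr|
\le C\int_M\frac{\eps\rho}{(\rho+\eps)^2}\,|u|\,|u'| .
\]
Both $\chi_\eps$ and $\eps\rho/(\rho+\eps)^2$ take values in $[0,1]$. As $\eps\to0$, they tend pointwise in the interior to $1$ and $0$, respectively. The claim follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adjoint}]
We claim that
\[
\dom D_\Lambda\ \subset\ \dom(D_{\Lambda^*})^*\ \subset\ W_\Lambda\ \subset\ \dom D_\Lambda .
\]
The first inclusion follows from \eqref{eq:Green} by taking closures. The second is Lemma~\ref{lem:H10} with $K=\Id-P$.

For the third, let $u\in W_\Lambda$. The second inclusion, with $\Lambda^*$ in place of $\Lambda$, reads $\dom(D_\Lambda)^*\subset W_{\Lambda^*}$. Lemma~\ref{lem:flux} therefore gives
\[
(Du,u')=\bigl(u,(D_\Lambda)^*u'\bigr)\qquad\text{for all }u'\in\dom(D_\Lambda)^*.
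\]
This means that $u\in\dom(D_\Lambda)^{**}$, which equals $\dom D_\Lambda$ because $D_\Lambda$ is closed.

So the three spaces coincide. This proves $\dom D_\Lambda=W_\Lambda$ and $(D_{\Lambda^*})^*=D_\Lambda$. Exchanging $\Lambda$ and $\Lambda^*$ completes the proof.
\end{proof}

\section{Self-adjoint boundary conditions}\label{sec:sa}

From now on $N=2n$.

\subsection{Pointwise considerations}
Decompose $v\in\calS|_{\partial M}$ as $v=v_++v_-$ with $v_\pm\in E_\pm$. Then $\inner{c_\nu v}{v}=|v_+|^2-|v_-|^2$, and polarization gives
\begin{equation}\label{eq:isotropic}
\Lambda\subset\Lambda^*
\iff \inner{c_\nu v}{v}=0\ \ \forall v\in\Lambda
\iff |v_+|=|v_-|\ \ \forall v\in\Lambda .
\end{equation}

\begin{lemma}\label{lem:graph}
Statement (iii) of Theorem~\ref{thm:main} holds if and only if $\Lambda\subset\Lambda^*$ and $\rank\Lambda=n$.
\end{lemma}

\begin{proof}
Assume (iii). Then $\Lambda\subset\Lambda^*$ by \eqref{eq:isotropic}. The bundles $\Lambda$, $E_+$ and $E_-$ are isomorphic, and the last two span $\calS|_{\partial M}$ as a direct sum. So all three have rank $n$.

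Conversely, let $\Lambda\subset\Lambda^*$ have rank $n$. By \eqref{eq:isotropic}, the smooth bundle maps $\pi_\pm\colon\Lambda\to E_\pm$, $v\mapsto v_\pm$, are injective. Since the ranks of $E_+$ and $E_-$ add up to $2n$, both maps are isomorphisms. Then $F=\pi_-\pi_+^{-1}$ is smooth and has graph $\Lambda$. It is unitary by \eqref{eq:isotropic}.
\end{proof}

\subsection{Global considerations}
It remains to match the properties of the operator with those of the subbundle.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first note that
\begin{equation}\label{eq:symm}
D_\Lambda\text{ is symmetric}\iff\Lambda\subset\Lambda^* .
\end{equation}
The implication from right to left follows from \eqref{eq:Green} by taking closures. Conversely, let $D_\Lambda$ be symmetric and let $\psi\in\calC_\Lambda$. Applied to $f\psi$ and $\psi$, formula \eqref{eq:Green} shows that $\int_{\partial M}f\inner{c_\nu\psi}{\psi}=0$ for every smooth function $f$. Hence $\inner{c_\nu\psi}{\psi}=0$ on $\partial M$. Every vector in $\Lambda$ is a value of some $\psi\in\calC_\Lambda$, so \eqref{eq:isotropic} yields $\Lambda\subset\Lambda^*$.

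The equivalence of (ii) and (iii) now follows from \eqref{eq:symm} and Lemma~\ref{lem:graph}.

If (ii) holds, then $\Lambda\subset\Lambda^*$ and both bundles have rank $n$. Thus $\Lambda=\Lambda^*$, and Theorem~\ref{thm:adjoint} gives (i).

If (i) holds, then $D_{\Lambda^*}=(D_\Lambda)^*=D_\Lambda$ by Theorem~\ref{thm:adjoint}. So $D_\Lambda$ and $D_{\Lambda^*}$ are both symmetric, and \eqref{eq:symm} gives $\Lambda\subset\Lambda^*\subset\Lambda^{**}=\Lambda$. Therefore $\rank\Lambda=2n-\rank\Lambda$, and (ii) follows.
\end{proof}

\end{document}
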